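\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\pos{pos}
\DeclareMathOperator\Adm{Adm}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\newcommand\bS{\mathbb S}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\title{Generic automorphisms at parahoric level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oort's conjecture, now a theorem in odd characteristic, says that a generic principally polarized supersingular abelian variety of dimension at least two has no automorphisms besides $\pm1$. We prove its analogue for the basic locus of every non-basic EKOR stratum, for all reductive groups and all parahoric levels, under an explicit bound on $p$. For Siegel modular varieties and $p\geq5$, we classify the strata with this property, and we show that the conjecture remains true at Iwahori level if and only if $p\equiv1\pmod{12}$.
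\end{abstract}

Let $G$ be a connected reductive group over $\Q_p$, where $p\geq5$. Put $k=\overline{\mathbb F}_p$ and $L=W(k)[1/p]$, with Frobenius $\sigma$. We fix a $\sigma$-stable Iwahori subgroup $I\subset G(L)$, and write $\widetilde W=W_a\rtimes\Omega$ for the Iwahori-Weyl group and $\bS$ for its set of simple affine reflections. A \emph{level} is a $\sigma$-stable subset $K\subset\bS$ that generates a finite group $W_K$. It defines a parahoric subgroup $P_K\supseteq I$ and a projection $\pi\colon G(L)/I\to G(L)/P_K$. For $w\in\widetilde W$ and $b\in G(L)$, we have the affine Deligne-Lusztig varieties
\begin{align*}
X_w(b)=\{hI\mid h^{-1}b\sigma(h)\in IwI\},\qquad X_{K,w}(b)=\pi(X_w(b)).
\end{align*}
We consider the second one only for $w$ in the set ${}^K\widetilde W$ of minimal representatives of $W_K\backslash\widetilde W$. Both are then locally closed in their flag varieties and locally perfectly of finite type \cite{GH15,HV20}. The group $J=\{j\in G(L)\mid j^{-1}b\sigma(j)=b\}$ acts on them.

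Throughout, $b$ is basic. These varieties then describe the basic locus of a Shimura variety of Hodge type with parahoric level at $p$. Rapoport-Zink uniformization (see \cite[Theorem~6.30]{RZ96} for PEL type and \cite{GLX} for Hodge type) identifies the perfection of this locus with
\begin{align*}
\mathbf H(\Q)\backslash\bigl(X(\mu,b)_K\times\mathbf H(\mathbb A_f^p)/C^p\bigr),\qquad X(\mu,b)_K=\bigsqcup_{w\in\Adm(\mu)\cap{}^K\widetilde W}X_{K,w}(b).\tag{$\ast$}
\end{align*}
Here $C^p$ is the level away from $p$, and $\mathbf H$ is an inner form of the group of the Shimura datum with $\mathbf H(\Q_p)=J$. The piece indexed by $w$ covers the basic locus of the Ekedahl-Kottwitz-Oort-Rapoport (EKOR) stratum of $w$ \cite{HR17}. By an automorphism of a point, we mean an automorphism of its abelian varieties that respects the polarizations and tensors, with no condition on the level structure away from $p$. These automorphisms form a finite subgroup of $\mathbf H(\Q)$, which fixes the corresponding point of $X(\mu,b)_K$.

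Let $Y$ be an irreducible component of $X_{K,w}(b)$ or of $X(\mu,b)_K$. Write $J_Y\subset J$ for its stabilizer and $N_Y\subset J_Y$ for the normal subgroup fixing it pointwise. Since $Y$ lies in a Schubert variety, both groups are compact and open. The finite group $J_Y/N_Y$ acts faithfully on $Y$, hence freely on a dense open subset. After removing the other components, we see that \emph{$N_Y$ is the stabilizer in $J$ of every point of a dense open subset of $Y$}. So the generic automorphisms along $Y$ are torsion elements of $N_Y$.

Oort conjectured that the generic automorphism group on the supersingular locus of $\mathcal A_g$ is $\{\pm1\}$ for $g\geq2$ \cite[Problem~4]{EMO01}. After work of many authors in small dimensions, Karemaker-Yu proved this for even $g$ and $p\geq5$ \cite{KY24}. Viehmann \cite{Vie26} proved it in general, apart from the exceptions $p=2$, $g\leq4$, and a second proof for odd $p$ is in \cite{KY26}. Philippe-Schnelle-Viehmann \cite{PSV26} established the analogue for split unitary Shimura varieties. Shimada-Takamatsu \cite{ST26} proved it on the supersingular loci of certain Ekedahl-Oort strata, notably those of positive Coxeter type, with variants for $\mathrm{GL}_{2g}$ and $\mathrm{GSO}_{4n}$. They ask on which strata it holds. To our knowledge, all of this work concerns hyperspecial level. We study the question for arbitrary groups, levels and strata.

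\begin{definition}
Write $w=u\tau$ with $u\in W_a$ and $\tau\in\Omega$, and let $\delta=\Ad(\tau)\circ\sigma$. We denote by $\supp_\sigma(w)$ the union of those $\delta$-orbits in $\bS$ that occur in a reduced word for $u$. We say that $w$ has \emph{full support} if $\supp_\sigma(w)=\bS$.
\end{definition}

By \cite[Proposition~5.6]{GHN19}, the double coset $IwI$ lies in a basic $\sigma$-conjugacy class if and only if $\supp_\sigma(w)$ generates a finite group. The components of $X_w(b)$ are then classical Deligne-Lusztig varieties. Our main result concerns all other $w$, for which the components are not known explicitly in general.

It suffices to treat simple adjoint groups. So let $G=\operatorname{Res}_{F/\Q_p}G'$ with $G'$ adjoint and absolutely simple. We normalize the valuation by $v(F^\times)=\Z$ and put $e=v(p)$. For a vertex $x$ of the building of $J$, the first positive jump of the Moy-Prasad filtration $G(L)_{x,r}$ has the form $1/m$ for an integer $m=m(x)$. As explained below, $m=\deg D$ if $J\cong\mathrm{PGL}_n(D)$ for a central division algebra $D$ over $F$, and $m\leq6$ in all other cases.

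\begin{theorem}\label{thm:main}
Let $G$ be adjoint and $\Q_p$-simple, let $b$ be basic, and let $w\in{}^K\widetilde W$ have full support. Let $Y$ be any irreducible component of $X_{K,w}(b)$.
\begin{enumerate}[(a)]
\item There is a vertex $x$ of the building of $J$ such that $J_Y=J\cap G(L)_{x,0}$.
\item With $m=m(x)$, we have $N_Y\subseteq G(L)_{x,2/m}$.
\item If $em<2(p-1)$, then $N_Y$ is torsion-free.
\end{enumerate}
\end{theorem}

For $e=1$, the inequality in (c) holds for every $p\geq5$, unless $J\cong\mathrm{PGL}_n(D)$ with $\deg D\geq2(p-1)$. This exception is necessary. Take $G=\mathrm{PGL}_1(D)$ with $D$ of degree $2(p-1)$ over $\Q_p$, and take $b=1$ and $w=s\sigma(s)$ for some $s\in\bS$. The alcoves $s$-adjacent to the base alcove form a component of $X_w(b)$. A primitive $p$-th root of unity in $D$ has depth $2/\deg D$, so it fixes this component pointwise.

Zhou-Zhu \cite[Section~3.1]{ZZ20} used Deligne-Lusztig reduction to show that stabilizers of irreducible components are parahoric, and our proof of (a) refines their argument. In the affine Grassmannian, these stabilizers are even very special by He-Zhou-Zhu \cite{HZZ}. The reduction method was applied to Oort's conjecture in \cite{ST26}, in cases where it describes $Y$ as an iterated fibration. Passing to a torsion-free congruence subgroup, as in (c), is a step common to \cite{KY24,Vie26,ST26}. Our proof of (b) needs no description of $Y$. It uses only that $N_Y$ is normal in $J_Y$ and fixes a facet that is not adjacent to $x$. The group theory involved is related to the work of Riehm \cite{Rie70} and Prasad-Raghunathan \cite{PR84} on commutators in parahoric subgroups, and to that of Azad-Barry-Seitz \cite{ABS90} on parabolic subgroups.

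We set up notation for the proof. If $X_w(b)\neq\emptyset$, we may assume that $b$ is a lift of $\tau$. Then $J$ is the group of fixed points of $\phi=\Ad(b)\circ\sigma$. This automorphism stabilizes the standard apartment and the base alcove $\mathfrak a$, and acts on $\bS$ by $\delta$. The connected components of $G(L)/I$ that meet $X_w(b)$ are permuted transitively by $J$, so we work in the neutral one. Its points are the alcoves $c$ of the building of $G(L)$, and $c\in X_w(b)$ means that the relative position $\pos(c,\phi c)$ equals $u$. The point $\pi(c)$ is the face of $c$ of type $K$.

Every proper $\delta$-stable subset of $\bS$ generates a finite group. Each vertex of the building of $J$ is $J$-conjugate to the $\phi$-fixed point $x$ in the face of $\mathfrak a$ of type $\bS\setminus O$, for some $\delta$-orbit $O\subseteq\bS$. Put $P=G(L)_{x,0}$. Then $P^\phi$ is maximal among the compact subgroups of $J$ that preserve the neutral component.

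The group $G(L)$ is a product of absolutely simple groups over $\breve F$. Each factor splits over an extension of degree $t\leq3$, which is tame. Its affine roots and the non-zero constants in $\frac1t\Z$ are the real and imaginary roots of an affine Kac-Moody algebra of type $X_N^{(t)}$. Its simple affine roots $a_s$ satisfy $\sum n_sa_s=1/t$, with the labels $n_s$ of \cite[\S4.8]{Kac90}. Hence $a_s(x)=0$ for $s\notin O$ and $a_s(x)=1/m$ for $s\in O$, where
\begin{align*}
m=t\sum n_s,\qquad\text{summed over the elements of $O$ in one factor.}
\end{align*}
The values of $m$ stated above can be read off the tables in loc.\ cit. All roots take values in $\frac1m\Z$ at $x$, and so do all jumps of the filtration.

Write $P_n=G(L)_{x,n/m}$. The reductive quotient $\bar P=P/P_1$ acts on
\begin{align*}
V=P_1/P_2\cong\mathfrak g_{x,1/m}/\mathfrak g_{x,2/m}=\bigoplus_{a(x)=1/m}V_a,
\end{align*}
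compatibly with $\phi$; see \cite[Chapter~13]{KP23}. The standard apartment gives a maximal torus $\bar S\subseteq\bar P$, which acts on $V_a$ through the gradient of $a$. Since $G$ is adjoint, the gradients of the affine roots generate $X^\ast(\bar S)$. If $a$ is real, then $V_a$ is a line. If $a$ is imaginary, then $V_a$ comes from the Lie algebra $\mathfrak t$ of the maximal torus of the apartment. By Lang's theorem, $P^\phi$ surjects onto $\bar P^\phi$, the group $P_1^\phi$ surjects onto $V^\phi$, and $V^\phi$ spans $V$ over $k$.

\begin{proposition}\label{prop:normal}
Let $N$ be a normal subgroup of $P^\phi$. Assume that $N$ fixes a point $y$ of the building of $G(L)$ such that no closed alcove contains both $x$ and $y$. Then $N\subseteq P_2$.
\end{proposition}

\begin{proof}
The copy of $\mathrm{SL}_2$ attached to a root of $\bar P$ acts on $V$ with weights in $[-4,4]$. As $p>4$, this representation is a direct sum of the irreducible modules $\mathrm{Sym}^n$ with $n\leq4$. We use this twice in proving the following claim.

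\emph{Let $U\neq0$ be a $k$-subspace of $V$ that is stable under $\phi$ and $\bar P^\phi$. Then $U$ is stable under $\bar P$ and contains $V_{a_s}$ for every $s\in O$.}

We first show that $U$ is $\bar S$-stable. Normalize the invariant norm on $X^\ast(\bar S)$ so that the shortest roots of each factor have length $1$. Then non-zero characters have length at least $1$, and the weights of $V$ have length at most $2$. The Frobenius acts on $X^\ast(\bar S)$ as $p\phi_0$ for an isometry $\phi_0$. If two distinct weights $\alpha,\beta$ of $V$ agree on $\bar S^\phi$, then $\alpha-\beta=(p\phi_0-1)\lambda$ for a character $\lambda\neq0$, and
\begin{align*}
4\geq|\alpha-\beta|\geq(p-1)|\lambda|\geq4.
\end{align*}
This forces $p=5$, $\phi_0\lambda=\lambda$ and $\alpha=-\beta=2\lambda$. Apart from this case, the weight spaces are the isotypic components for $\bar S^\phi$, a group of order prime to $p$, and we are done.

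In the exceptional case, the type is $A_{2n}^{(2)}$. For a suitable origin, the affine roots with gradient $\pm\lambda$ or $\pm2\lambda$ are $\pm\lambda+\frac12\Z$ and $\pm2\lambda+\frac12+\Z$. Two of the latter with opposite gradients take the value $1/m$ at $x$. Hence $m=2$, and $\lambda$ is a root of $\bar P$. Let $V'$ be the sum of the weight spaces for the multiples of $\lambda$. Under the corresponding $\mathrm{SL}_2$, it is the sum of one copy of $\mathrm{Sym}^4$ and a trivial module. The Steinberg module $\mathrm{Sym}^4$ stays irreducible under $\mathrm{SL}_2(\mathbb F_5)$, so $U\cap V'$ is $\bar S$-stable. Thus $U$ is $\bar S$-stable in every case.

Let $Q\subseteq\bar P$ be the stabilizer of $U$, and let $R$ be the unipotent radical of a $\phi$-stable Borel subgroup containing $\bar S$. The closed subgroup $Q\cap R$ is normalized by $\bar S$, so it is the product of the root subgroups that it contains. It contains $R^\phi$, whose image spans the quotient of $R$ by the non-simple root subgroups. Hence $Q$ contains all simple root subgroups. The same applies to the opposite Borel subgroup, so $Q=\bar P$.

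Now choose a weight vector $0\neq\xi\in U$ fixed by the root subgroups of all $-a_s$ with $s\notin O$. Suppose that its weight is zero. Then $\xi$ is fixed by a Borel subgroup, hence by $\bar P$. In the graded Lie algebra $\bigoplus_n\mathfrak g_{x,n/m}/\mathfrak g_{x,(n+1)/m}$, the element $\xi$ has degree $1$ and commutes with the part of degree $0$. It therefore commutes with all parts of degree divisible by $m$, so $(\ad\xi)^m=0$. For a lift $\tilde\xi\in\mathfrak t$, all eigenvalues of $\ad\tilde\xi$ thus have valuation greater than $1/m$. These eigenvalues are the values of the absolute roots, which generate the character lattice. We get $\xi=0$, a contradiction.

So $\xi$ spans $V_a$ for a real root $a$. Suppose that $a$ is not simple. The positive part of a Kac-Moody algebra is generated by the simple root spaces. Hence its part of degree $1/m$ is obtained from the root spaces of the $a_s$ with $s\in O$ by repeatedly applying those with $s\notin O$. It follows that $a-a_s$ is a root for some $s\notin O$. Decompose $\bigoplus_nV_{a+na_s}$ under the corresponding $\mathrm{SL}_2$. A summand of largest dimension has all the weights that occur. It therefore contains the line $V_a$ and has a lower weight, which contradicts the choice of $\xi$. Thus $a=a_s$ for some $s\in O$. Applying $\phi$ proves the claim.

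Next we show that $N\cap P_1\subseteq P_2$. Let $U$ be the span of the image of $N\cap P_1$ in $V$. Choose $h\in P$ such that $y'=hy$ lies in the standard apartment and $a_s(y')\geq0$ for all $s\notin O$. By assumption, $y'$ is not in the closure of $\mathfrak a$, so $a_s(y')<0$ for some $s\in O$. Every half-apartment containing $\mathfrak a$ and $y'$ then contains $s\mathfrak a$. The group $h(N\cap P_1)h^{-1}\subseteq P_1$ fixes $\mathfrak a$ and $y'$, hence also $s\mathfrak a$. By the Iwahori factorization, an element of $P_1$ fixing $s\mathfrak a$ has zero component in $V_{a_s}$. So $hU$ does not contain $V_{a_s}$, and the claim gives $U=0$.

For $n\in N$, we now have $[n,P_1^\phi]\subseteq N\cap P_1\subseteq P_2$. Hence $n$ acts trivially on $V^\phi$, and therefore on $V$. It remains to see that $\bar P(k)$ acts faithfully on $V$. Given $s\notin O$, take a shortest path $s=s_1,\dotsc,s_r$ in the Dynkin diagram from $s$ to $O$. Both $a_{s_1}+\dots+a_{s_r}$ and $a_{s_2}+\dots+a_{s_r}$ are roots with value $1/m$ at $x$. So the lattice spanned by the weights of $V$ contains the gradients of all simple affine roots, and $\bar S$ acts faithfully. A non-trivial closed normal subgroup of $\bar P(k)$ meets $\bar S$ non-trivially, so $\bar P(k)$ acts faithfully as well. We conclude that $N=N\cap P_1\subseteq P_2$.
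\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the following by induction on $\ell(w)$, for all $w\in W_a\tau$. \emph{If $\bS\setminus\supp_\sigma(w)$ consists of at most one $\delta$-orbit, then each irreducible component of $X_w(b)$ is stable under $J\cap G(L)_{x,0}$ for some vertex $x$.}

Suppose that $\supp_\sigma(w)=\bS\setminus O$ for an orbit $O$. By \cite[Proposition~2.2.1]{GH15}, $X_w(b)$ is the disjoint union of the $J$-translates of the classical Deligne-Lusztig variety of $u$ in $P/I$. This variety is $P^\phi$-stable. It is irreducible by \cite[Theorem~2]{BR06}, because $u$ involves every $\delta$-orbit of simple reflections of $\bar P$.

Suppose that $w$ has full support and $X_w(b)\neq\emptyset$. If $w$ had minimal length in its $\sigma$-conjugacy class, then $IwI$ would lie in a single $\sigma$-conjugacy class \cite[Theorem~3.5]{He14}, namely that of $b$. This contradicts \cite[Proposition~5.6]{GHN19}. So by \cite[Theorem~A]{HN14}, a sequence of length-preserving steps $w\mapsto sw\sigma(s)$ leads to an element $w'$ with $\ell(sw'\sigma(s))=\ell(w')-2$ for some $s\in\bS$. These steps preserve $\supp_\sigma$.

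The reduction method of Görtz-He (\cite[Corollary~2.5.3]{GH10}, see also \cite[Section~3]{HZZ}) gives a $J$-equivariant homeomorphism $X_w(b)\cong X_{w'}(b)$. It also divides $X_{w'}(b)$ into an open and a closed part. Up to universal homeomorphisms, these are $J$-equivariant, Zariski locally trivial bundles over $X_{sw'}(b)$ and $X_{sw'\sigma(s)}(b)$, with fibres $\mathbb G_m$ and $\mathbb A^1$. Each irreducible component of $X_{w'}(b)$ is thus the closure of the preimage of an irreducible component of one of the two bases. The supports of $sw'$ and $sw'\sigma(s)$ contain every orbit except possibly that of $s$. This completes the induction.

Return to the situation of the theorem. The bounded set $\pi^{-1}(Y)$ meets only finitely many components of $X_w(b)$, so $Y$ is the closure of the image of one of them. After translating by $J$, we obtain $J_Y\supseteq P^\phi$ for a vertex $x$ as above. Since $J_Y$ is compact and preserves the neutral component, equality holds. This proves (a).

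For (b), choose $c\in X_w(b)$ with $\pi(c)\in Y$. By Proposition~\ref{prop:normal}, it suffices to show that no closed alcove contains both $x$ and $\pi(c)$. Assume that there is one. Let $c'$ be the projection of $c$ to the residue $P/I$ of alcoves around $x$. It lies on a minimal gallery from $c$ to each alcove of this residue, so $z=\pos(c',c)$ belongs to $W_K$. Put $u'=\pos(c',\phi c')\in W_{\bS\setminus O}$. We compute $\pos(c',\phi c)$ once through $c$ and once through $\phi c'$, and get
\begin{align*}
zu=u'\delta(z).
\end{align*}
On the left, lengths add because $w\in{}^K\widetilde W$. On the right, they add because $\phi c'$ is the projection of $\phi c$ to $P/I$. So the identity also holds for the Demazure product $\star$, and iterating gives
\begin{align*}
z\star u\star\delta(u)\star\dots\star\delta^{n-1}(u)=u'\star\delta(u')\star\dots\star\delta^{n-1}(u')\star\delta^n(z).
\end{align*}
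The right side has bounded length, as $W_{\bS\setminus O}$ is finite. The left side is non-decreasing in the Bruhat order, so it is eventually constant. Its final value has every element of $\supp_\sigma(w)=\bS$ as a right descent. This is impossible in the infinite group $W_a$, and (b) follows.

For (c), let $\gamma\in G(L)_{x,r}$ have finite order, where $r>e/(p-1)$. The operator $\Ad(\gamma)-1$ raises the filtration of $\mathfrak g$ by $r$. So each eigenvalue $\zeta$ of $\Ad(\gamma)$ is a root of unity with $v(\zeta-1)>e/(p-1)$, which means $\zeta=1$. Hence $\gamma=1$. We apply this with $r=2/m$.
\end{proof}

For Shimura varieties, the theorem has the following consequence.

\begin{corollary}\label{cor:shimura}
Consider a Shimura variety of Hodge type with parahoric level and $\Q$-simple adjoint group, whose basic locus is uniformized as in $(\ast)$. Assume that $em<2(p-1)$ for every simple factor of $\mathbf H_{\mathrm{ad},\Q_p}$ and every vertex of its building. Let $\mathcal E$ be an EKOR stratum that is not contained in the basic locus. Then, on a dense open subset of the basic locus of $\mathcal E$, all automorphisms are central in $\mathbf H$.
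\end{corollary}

\begin{proof}
Let $w$ be the index of $\mathcal E$. A component $Y$ of $X_{K,w}(b)$ is a product of components for the $\Q_p$-simple factors of the adjoint group. By \cite[Proposition~5.6]{GHN19}, $w$ has full support in at least one factor. A torsion element of $\mathbf H(\Q)\cap N_Y$ has trivial image in this factor by Theorem~\ref{thm:main}. Since $\mathbf H_{\mathrm{ad}}$ is $\Q$-simple, $\mathbf H_{\mathrm{ad}}(\Q)$ injects into each factor.
\end{proof}

As an application, we decide the question for all EKOR strata of Siegel modular varieties, including the supersingular ones. Let $G=\mathrm{GSp}_{2g}$ with $g\geq2$, so that $\bS=\{s_0,\dotsc,s_g\}$ and $\delta(s_i)=s_{g-i}$. The maximal proper $\delta$-stable subsets are
\begin{align*}
\bS_i=\bS\setminus\{s_i,s_{g-i}\},\qquad0\leq i\leq g/2.
\end{align*}
The Siegel modular variety of level $K\subsetneq\bS$ parametrizes polarized chains of abelian varieties $(A_i)_{s_i\notin K}$. Iwahori level is $K=\emptyset$. Let $\mathcal S_K$ be the supersingular locus, and let $\mathcal S_{K,w}$ be its intersection with the EKOR stratum of $w\in\Adm(\mu)\cap{}^K\widetilde W$.

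\begin{definition}
A locally closed subset of $\mathcal S_K$ has \emph{Oort's property} if the automorphism group is $\{\pm1\}$ on a dense open subset of it.
\end{definition}

\begin{theorem}\label{thm:siegel}
Let $K$ be any level. A non-empty $\mathcal S_{K,w}$ has Oort's property if and only if one of the following holds:
\begin{enumerate}[(a)]
\item $\supp_\sigma(w)=\bS$;
\item $g$ is even and $\supp_\sigma(w)=\bS_{g/2}$;
\item $p\equiv1\pmod{12}$ and $\supp_\sigma(w)=\bS_0$.
\end{enumerate}
\end{theorem}

At hyperspecial level, the support $\bS_0$ does not occur, and the sufficiency of (b) is due to Shimada-Takamatsu \cite[Theorem~A]{ST26}. Our argument for (b) follows theirs.

We use the description of the building by lattices. Let $\Phi$ be the inverse of the Verschiebung on the supersingular isocrystal $L^{2g}$. An alcove is a complete increasing chain of lattices $(M_n)_{n\in\Z}$ with $M_{n-2g}=pM_n$ and $M_n^\vee=M_{-n}$. The base alcove $(\Lambda_n)$ satisfies $\Phi\Lambda_n=\Lambda_{n+g}$. By \cite{KR00}, an alcove lies in $X(\mu,b)_\emptyset$ if and only if each of its lattices satisfies $M\subseteq\Phi M\subseteq p^{-1}M$. A sufficient condition for these inclusions is
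\begin{align*}
\Lambda_n\subseteq M\subseteq\Lambda_{n+g}\quad\text{for some }n.\tag{$\ast\ast$}
\end{align*}
The projection $\pi$ maps $X(\mu,b)_\emptyset$ onto $X(\mu,b)_K$. For a proper $\delta$-stable subset $\Sigma\subset\bS$, the partial flag variety $\mathcal F_\Sigma=\pi(P_\Sigma/I)$ is therefore contained in $X(\mu,b)_K$. At Iwahori level, these varieties were studied by Görtz-Yu \cite{GY10}. Every $\Phi$-stable self-dual chain of type $\Sigma$ defines a $J$-translate of $\mathcal F_\Sigma$, by taking all its refinements.

\begin{proof}[Proof of Theorem~\ref{thm:siegel}]
Automorphisms lie in $\mathrm{Sp}_{2g}(L)$, whose centre is $\{\pm1\}$. We have $e=1$, with $m=2$ for the types $\bS_0$ and $\bS_{g/2}$ and $m=4$ otherwise. So (a) is sufficient by Theorem~\ref{thm:main}.

The sufficiency of (b) and (c) follows from the next claim. Indeed, in these cases the support is not contained in $K$, because $u\neq1$ is minimal in $W_Ku$.

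\emph{Let $\Sigma=\bS_{g/2}$, or let $\Sigma=\bS_0$ and $p\equiv1\pmod{12}$. Assume $\Sigma\not\subseteq K$, and let $Y\subseteq\mathcal F_\Sigma$ be non-empty and stable under $J\cap P_\Sigma$. Then every $\gamma\in\mathrm{Sp}_{2g}(L)\cap J$ of finite order that has rational characteristic polynomial and fixes $Y$ pointwise equals $\pm1$.}

Let $P$ now denote the parahoric subgroup of type $\Sigma$ in $\mathrm{Sp}_{2g}(L)$. The stabilizer of $Y$ in $\mathrm{Sp}_{2g}(L)\cap J$ is compact, so it equals $P^\phi$. The pointwise stabilizer thus maps onto a normal subgroup of $\bar P^\phi$, which is $\mathrm{Sp}_g(\mathbb F_{p^2})$ or $\mathrm U_g(\mathbb F_p)$ respectively. As $\Sigma\not\subseteq K$, this normal subgroup preserves a proper non-zero subspace in one of the $g$-dimensional graded pieces of the chain of type $\Sigma$. A non-central normal subgroup contains $\mathrm{Sp}_g(\mathbb F_{p^2})$ or $\mathrm{SU}_g(\mathbb F_p)$, and these act irreducibly. Hence the image of $\gamma$ is central.

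The kernel of $P\to\bar P$ has depth $1/2>1/(p-1)$, so it is torsion-free. This settles the case $\Sigma=\bS_{g/2}$. For $\Sigma=\bS_0$, the element $\gamma$ acts on the graded pieces by scalars $\zeta^{\pm1}$ with $\zeta^{p+1}=1$, and it has the same order $n$ as $\zeta$. Its eigenvalues are the Teichmüller lifts of $\zeta^{\pm1}$. Rationality of the characteristic polynomial gives $n\in\{1,2,3,4,6\}$. Since $n$ divides $p+1\equiv2\pmod{12}$, we get $\zeta=\pm1$ and $\gamma=\pm1$. The claim is proved.

For necessity, we exhibit polarized superspecial abelian varieties with an automorphism $\gamma\neq\pm1$ that acts by scalars on all graded pieces of a $\Phi$-stable self-dual chain. We write $M$ for the covariant Dieudonné module and list one $\Phi$-period of the chain.
\begin{enumerate}[(i)]
\item Let $0<i<g/2$. Take a product $A'\times A''$ of superspecial abelian varieties, where $A''$ is principally polarized and $A'$ has dimension $2i$ and a polarization whose kernel is the kernel of Frobenius \cite{LO98}. The chain $M\subset M^\vee=\Phi M'\oplus M''\subset\Phi M$ has type $\bS_i$. Take $\gamma=(-1,1)$.
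\item Let $p\not\equiv1\pmod{12}$. There is a supersingular elliptic curve $E$ with an automorphism of order $3$ or $4$. Let $\gamma$ be its diagonal action on $E^g$. The chain $M\subset\Phi M$ has type $\bS_0$.
\item Let $p\equiv1\pmod{12}$ and $g$ be even. For a supersingular $E$, let $\gamma$ act on $(E^2)^{g/2}$ by $(a,a')\mapsto(-a',a)$ in each factor. As $\sqrt{-1}\in\Z_p$, its eigenspaces split $M$ into two totally isotropic Dieudonné modules $M^\pm$. The chain $M\subset\Phi M^+\oplus M^-\subset\Phi M$ has type $\bS_0\cap\bS_{g/2}$.
\end{enumerate}
In each case, $\gamma$ fixes all refinements of the chain. It thus gives an automorphism of every point on a translate of $\mathcal F_\Sigma$, where $\Sigma$ is the type of the chain. If none of (a)--(c) holds, then $\supp_\sigma(w)$ is contained in one of these types $\Sigma$. The components of $X_{K,w}(b)$ are then the $J$-translates of a subvariety of $\mathcal F_\Sigma$, by \cite[Proposition~2.2.1]{GH15}. So $\gamma$ is an automorphism along an entire component of $\mathcal S_{K,w}$.
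\end{proof}

Finally, we turn to the whole supersingular locus. The variety $\mathcal F_{\bS_0}$ parametrizes flags in the kernel of Frobenius of a principally polarized superspecial abelian variety.

\begin{corollary}\label{cor:iwahori}
Assume that $K\neq\bS_0$ or that $g$ is even. Then $\mathcal S_K$ fails to have Oort's property if and only if $p\not\equiv1\pmod{12}$ and $\mathcal F_{\bS_0}$ is an irreducible component of $X(\mu,b)_K$. It is a component if $K\subseteq\{s_0,s_g\}$, and it is not if $\dim\mathcal F_{\bS_0}<\lfloor g^2/4\rfloor$.

In particular, the supersingular locus at Iwahori level has Oort's property if and only if $p\equiv1\pmod{12}$.
\end{corollary}

For $g=2$ and Iwahori level, these components are the curves described by Yu \cite[Section~6]{Yu08}. We do not decide whether $\mathcal F_{\bS_0}$ is a component at the remaining levels. For $K=\bS_0$ and $g=2i+1$, the proof shows that Oort's property fails exactly if $\mathcal F_{\bS_i}$ is a component, and we leave this open as well.

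\begin{proof}
The Siegel modular variety has pure dimension $g(g+1)/2$ \cite{Goe03}, and Newton polygons jump in codimension one \cite{dJO00}. Chains of symmetric Newton polygons have length at most $g(g+1)/2-\lfloor g^2/4\rfloor$ \cite{Cha00}. Hence each component $Y$ of $X(\mu,b)_K$ has dimension at least $\lfloor g^2/4\rfloor>0$.

Such a $Y$ is the closure of a component of some $X_{K,w}(b)$. If $w$ has full support, its generic automorphism group is $\{\pm1\}$. Otherwise, a translate of $Y$ is contained in some $\mathcal F_{\bS_i}$, hence equal to it. We show that $0<i<g/2$ is impossible.

If $K\supseteq\bS_0$, then $\mathcal F_{\bS_i}$ is a Lagrangian Grassmannian of dimension $i(i+1)/2$, or a product of two of them when $K=\bS_0$. Its dimension is less than $\lfloor g^2/4\rfloor$, except if $K=\bS_0$ and $g=2i+1$.

If $K\not\supseteq\bS_0$, choose $s_j\notin K$ with $0<j<g$. By the symmetry of the Dynkin diagram, we may assume $j\leq g/2$. Let $z=s_i\cdots s_j$ be the product along the path from $s_i$ to $s_j$. It lies in $\langle s_1,\dotsc,s_{g-i-1}\rangle$. So $z\Lambda_l$ lies between $\Lambda_{-i}$ and $\Lambda_{g-i}$ for $0\leq l\leq g-i$, and it equals $\Lambda_l$ for $g-i\leq l\leq g$. By duality and periodicity, every lattice of $z\mathfrak a$ satisfies $(\ast\ast)$ with $n\equiv\pm i\pmod g$. These conditions are invariant under $P_{\bS_i}$. Hence $X(\mu,b)_K$ contains the closure of $\pi(P_{\bS_i}zI/I)$. This Schubert variety strictly contains $\mathcal F_{\bS_i}$, because $z\neq1$ is minimal in $W_{\bS_i}zW_K$.

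Thus $i=0$ or $i=g/2$, and $\bS_i\not\subseteq K$ since $\dim Y>0$. The claim and construction (ii) in the previous proof now give the stated equivalence.

It remains to show that $\mathcal F_{\bS_0}$ is a component if $K\subseteq\{s_0,s_g\}$. View $W_a$ as the group of permutations $u$ of $\Z$ with $u(j+2g)=u(j)+2g$ and $u(1-j)=1-u(j)$, and let $\tau(j)=j+g$. The element $u\tau$ is admissible if and only if $|u(j)-j|\leq g$ for all $j$ \cite{KR00}. Its stratum has $p$-rank zero if and only if all these inequalities are strict \cite{NG02}. Let $u_0$ be the longest element of $W_{\bS_0}$, which reverses each interval $[ng+1,ng+g]$.

We claim that $u\geq u_0$ and $|u(j)-j|<g$ for all $j$ imply $u=u_0$. Let $E_a$ be the set of integers congruent modulo $g$ to one of $1-a,\dotsc,a$, with $E_0=\emptyset$. It is $u_0$-stable. Assume inductively that $u=u_0$ on $E_{a-1}\neq\Z$. By the rank criterion for the Bruhat order \cite[Theorem~8.3.7]{BB05}, at least $a$ integers $j\leq a$ satisfy $u(j)\geq g+1-a$. For these we have $j\geq2-a$. The integers $2-a\leq j\leq0$ lie in $E_{a-1}$ and have $u(j)\leq0$. So the integers in question are $1,\dotsc,a$, and
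\begin{align*}
g+1-a\leq u(a)\leq g+a-1.
\end{align*}
Since $a\notin E_{a-1}$, we have $u(a)\notin E_{a-1}$, which leaves only $u(a)=g+1-a=u_0(a)$. The same argument for $\tau^{-1}u\tau$ gives $u(a+g)=u_0(a+g)$. By the two symmetries of $u$, we get $u=u_0$ on $E_a$. This proves the claim.

Supersingular points have $p$-rank zero, so the claim shows that $X_{u_0\tau}(b)$ is open in $X(\mu,b)_\emptyset$. For $K\subseteq\{s_0,s_g\}$, the element $u_0$ is minimal in $W_Ku_0W_{\delta(K)}$. By the claim again, $X_{u_0\tau}(b)$ is the full preimage of its image under the proper surjection $X(\mu,b)_\emptyset\to X(\mu,b)_K$. This image is therefore open, and the closures of its irreducible components are the translates of $\mathcal F_{\bS_0}$.
\end{proof}

\end{document}
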